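\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Mass}{Mass}
\newcommand{\vn}{\medskip\noindent}
\newcommand{\B}{\hfill$\Box$}
\newcommand{\no}{\par\bigskip\noindent\refstepcounter{subsection}{\bf(\thesubsection)}\ }

\begin{document}
\title{Endomorphisms of generic polarized $p$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
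\maketitle

\noindent{\bf Introduction.} The endomorphism {\it algebra} of a $p$-divisible group over an algebraically closed field can be read off from its Newton polygon. The endomorphism {\it ring} cannot: it jumps as the group moves in its isogeny class. For a minimal $p$-divisible group it is a maximal order. Which order do we find at the other extreme, at a generic point of a Newton stratum in the moduli space $\cA_g$ of principally polarized abelian varieties?

We answer this for every Newton polygon, every $g$ and every $p$:
\begin{center}
{\it the generic ring is spanned by the scalars, one explicit ideal,\\ and the symmetric elements of a second explicit ideal,}
\end{center}
see (\ref{main}). For the supersingular stratum this gives the endomorphism ring of the generic abelian variety itself, its mass, and the size of the largest supersingular central leaf, see (\ref{ss}).

\vn{\bf Remark} (earlier work). The supersingular case has been studied from two sides.
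\begin{description}
\item[Masses.] The mass of every principally polarized supersingular abelian variety was computed for $g=2$ by C.-F.~Yu and J.-D.~Yu \cite{YY} and by Ibukiyama \cite{Ib}, and for $g=3$ by Karemaker, Yobuko and Yu \cite{KYY}. Karemaker and Yu \cite{KY1} give mass formulas on supersingular Ekedahl--Oort strata. For $g\geq3$ these strata do not contain the generic points.
\item[Automorphisms.] Oort conjectured that for $g\geq2$ the generic principally polarized supersingular abelian variety has only the automorphisms $\pm1$, see \cite{EMO}, Problem 4. After the special cases \cite{Ib}, \cite{KP}, \cite{KYY}, \cite{Dr}, \cite{KY1}, Viehmann \cite{V2} proved this for all $(g,p)$ other than $(2,2)$, $(3,2)$, $(4,2)$, where it fails. For other proofs and extensions see \cite{KY2}, \cite{ST1}, \cite{ST2}, \cite{PSV}. These results concern elements of finite order. To exclude those it suffices to control an automorphism modulo the third power of the radical $\fP$ of a maximal order. To find the ring, or the mass, one has to control it modulo $\fP^{g-1}$; compare the two inclusions discussed in \cite{V2}, Section 3.
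\end{description}
As far as we know, neither the generic ring nor the generic mass had been determined for general $g$.

\vn Our method is to move a generator of the Dieudonn\'e module in a one-parameter family. An endomorphism that survives in the family gives a relation between different Frobenius powers of the parameter, and we compare coefficients.

\vn Throughout, $k$ is an algebraically closed field of characteristic $p$. We write $W=W(k)$ and $K=W[1/p]$, with Frobenius $\sigma$ and valuation $\ord$, where $\ord p=1$. Dieudonn\'e modules are covariant, with operators $F$ and $V$. The Teichm\"uller representative of $x$ is $[x]$. The moduli space $\cA_g$ is taken over $\overline\FF_p$.

\section{Notation and statement of the results}

\no\label{notat}{\bf Newton polygons.} Let $\xi$ be a symmetric Newton polygon of height $2g$, and let $\cW_\xi\subset\cA_g$ be the locally closed set where the Newton polygon equals $\xi$. A principally polarized abelian variety $(A,\theta)$ over $k$ is called {\it generic} if its moduli point is the generic point of an irreducible component of some $\cW_\xi$.

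We have $A[p^\infty]=X\times(\mu_{p^\infty}\times\QQ_p/\ZZ_p)^f$ with $X$ local-local, and $\End(A[p^\infty])=\End(X)\times {\rm M}_f(\ZZ_p)^2$. So only $X$ matters, and we assume $X\neq0$. From now on $\la$ and $\mu$ run through the slopes of $X$. Let $d_\la$ be the height of the part of slope $\la$, and let $h_\la$ be the denominator of $\la$. We put
$$t_\la=\sum_\mu d_\mu\cdot\bigl(\min(\la,\mu)-\la\mu\bigr).$$
Note that $t_\la=t_{1-\la}$.

\vn{\bf The maximal order.} We use the notion of a minimal $p$-divisible group from \cite{O3}; its simple factors are the groups $H_{m,n}$ of \cite{dJO}. There is a smallest minimal Dieudonn\'e module containing that of $X$, see \cite{Yu2}, \cite{LNV}. Its endomorphism ring $R=\prod_\la R_\la$ is a maximal order in $D=\End(X)\otimes\QQ$, and it contains $\End(X)$. Let $\fP_\la$ be the radical of $R_\la$, so that $\fP_\la^{h_\la}=pR_\la$. For $\ga=(\ga_\la)\in D$ we write
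$$w(\ga_\la)=\sup\{\,j/h_\la\mid j\in\ZZ,\ \ga_\la\in\fP_\la^j\,\}.$$

\vn{\bf Definition.} {\it Let $\dagger$ be the involution of $D$ given by the polarization, and let $D^+$ be the space of symmetric elements. We put}
\begin{align*}
\fc&=\{\ga\in D\mid w(\ga_\la)>t_\la-1\ \text{ for all }\la\},\\
\fs&=\{\ga\in D^+\mid w(\ga_\la)>t_\la-1-\la\ \text{ for all }\la\}.
\end{align*}

\no\label{main}{\bf Theorem.} {\it Let $(A,\theta)$ be generic, with arbitrary Newton polygon, and let $X$ be the local-local part of $A[p^\infty]$. Then}
$$\End(X)=\ZZ_p+\fc+\fs .$$
{\bf Remark.} The index of this ring in $R$ is given in (\ref{index}). The same description holds on a dense open subset of $\cW_\xi$, see (\ref{open}).

\no\label{kappa} For a supersingular $(A,\theta)$ over $k$, the {\it central leaf} $\Lambda(A,\theta)$ is the finite set of isomorphism classes of principally polarized abelian varieties over $k$ whose polarized $p$-divisible group is isomorphic to that of $(A,\theta)$. One defines
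$$\Mass(A,\theta)=\sum_{(A',\theta')\in\Lambda(A,\theta)}\frac1{\#\Aut(A',\theta')}.$$
We write $v_g=\prod_{i=1}^g|B_{2i}|/(4i)$, where the $B_{2i}$ are the Bernoulli numbers. For $p>2$ we put $\kappa=2$. For $p=2$ we put
$$\kappa=\begin{cases}
1& g=2,\\
2^{g(g-1)}& g=3,4,\\
2^{g(g-1)+1}& g=5,\text{ or }g\geq6\text{ even},\\
2^{g(g-1)+2}& g\geq7\text{ odd}.
\end{cases}$$

\no\label{ss}{\bf Theorem.} {\it Let $(A,\theta)$ be generic supersingular of dimension $g\geq2$, and write $\fP=\fP_{1/2}$.}\\
{\bf (1)} {\it We have
$$\End(A)\otimes\ZZ_p=\ZZ_p+\fP^{g-1}+(\fP^{g-2}\cap D^+).$$
The index of $\End(A)$ in a maximal order is $p^{\,g(g-1)(2g-1)-\lfloor(g-1)/2\rfloor}$.}\\
{\bf (2)} {\it If $p>2$, then $\Aut(A[p^\infty],\theta)=\{\ga\in R\mid\ga^\dagger\ga=1,\ \ga\equiv\pm1\bmod\fP^{g-1}\}$.}\\
{\bf (3)} {\it For every $p$,
$$\Mass(A,\theta)=\frac{v_g}{\kappa}\cdot p^{\,g^3-g^2-g}\cdot\prod_{i=1}^g(p^{2i}-1).$$
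Unless $p=2$ and $g\leq4$, the leaf $\Lambda(A,\theta)$ has exactly $2\Mass(A,\theta)$ elements.}\\
{\bf (4)} {\it No supersingular central leaf in $\cA_g$ has a larger mass, or more elements, than $\Lambda(A,\theta)$.}

\vn{\bf Remark.} For $g=2$ and $g=3$ we recover the generic masses of \cite{YY}, \cite{Ib} and \cite{KYY}.

\vn{\bf Convention.} If $(A,\theta)$ is generic, then $a(X)=1$, see \cite{O1}, and \cite{LO} for the supersingular case. In Sections \ref{val}--\ref{lead} we therefore consider a principally quasi-polarized local-local $X$ with $a(X)=1$. We write $n=\dim X$ and $r=d_{1/2}/2$, allowing $r=0$.

\section{Two valuations}\label{val}

Nothing in this section requires $X$ to be generic. Valuations of the kind used here, and the minimal modules closest to a module with $a=1$, are studied in \cite{LNV}; for slope $1/2$ see also \cite{LO} and \cite{V2}. In particular the inclusion $\fc\subset\End(X)$ is known in substance. We prove what we need in the form in which we use it.

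\no\label{setup} Let $M$ be the Dieudonn\'e module of $X$. It carries a perfect alternating pairing with $\pr{Fy}{y'}=\sigma\pr y{Vy'}$. Write $N=M[1/p]=\bigoplus N_\la$ for the slope decomposition, and $y=\sum y_\la$ for $y\in N$. Then $N_\la$ pairs only with $N_{1-\la}$. We have $D=\End(N)$, the algebra of $K$-linear maps commuting with $F$, and $\pr{\ga y}{y'}=\pr y{\ga^\dagger y'}$. Note that $\pr{\ga y}y=0$ for $\ga\in D^+$.

Fix a generator $v$ of the Dieudonn\'e module $M$. The elements $v,\dots,V^{n-1}v$ give a basis of $M/FM$, and $Fv,\dots,F^nv$ give a basis of $FM/pM$. Hence
$$b_i=F^iv\quad(0\leq i\leq n),\qquad b_{-i}=V^iv\quad(0<i<n)$$
is a $W$-basis of $M$. For real $i$ we put
$$\nu(i)=\max_\la\,(t_\la-\la i),\qquad I_\la=\{i\in[-n,n]\mid\nu(i)=t_\la-\la i\}.$$
As $t_\la=\la n-\sum_{\mu<\la}d_\mu(\la-\mu)$, the number $\nu(i)$ is, for $|i|\leq n$, the value of the Newton polygon of $X$ at $n-i$. Therefore:
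\begin{itemize}
\item $\nu$ is strictly decreasing, $\nu(n)=0$, and $\nu(-i)=\nu(i)+i$;
\item $I_\la$ is an interval of length $d_\la$, and at its end points both $i$ and $\nu(i)$ are integers;
\item $I_{1-\la}=-I_\la$, we have $I_\la\subset[r,n]$ for $\la<1/2$, and $I_{1/2}=[-r,r]$ if $r>0$.
\end{itemize}

A basis $(e_j)$ of a $K$-vector space is called {\it orthogonal} for a valuation $\alpha$ if $\alpha(\sum c_je_j)=\min(\ord c_j+\alpha(e_j))$. Let $w_\la$ be the valuation on $N_\la$ for which the basis $F^iv_\la$, $0\leq i<d_\la$, is orthogonal, with values $\la i$. Since $N_\la$ is isoclinic, the relation $F^{d_\la}v_\la=\sum_{0\leq i<d_\la}a_iF^iv_\la$ satisfies $\ord a_i\geq\la(d_\la-i)$, with equality for $i=0$, see \cite{Ma}. Hence
$$w_\la(Fy)=w_\la(y)+\la,\qquad w_\la(Vy)=w_\la(y)+1-\la,$$
and any $d_\la$ consecutive elements $F^iv_\la$ form an orthogonal basis. On $N$ we define
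$$w(y)=\min_\la w_\la(y_\la),\qquad \omega(y)=\min_\la\,\bigl(w_\la(y_\la)-t_\la\bigr).$$

\no\label{dual}{\bf Proposition.}\\
{\bf (1)} {\it The basis $F^iv$, $-n<i\leq n$, is orthogonal for $\omega$, with values $-\nu(i)$. Equivalently, $(b_i)$ is orthogonal, with $\omega(b_i)=-\nu(|i|)$.}\\
{\bf (2)} {\it The valuations $w$ and $\omega$ are dual: $w(y')=\min_{y\neq0}\,(\ord\pr y{y'}-\omega(y))$.}\\
{\bf (3)} {\it The lattice $L=\{w\geq0\}$ is the smallest minimal Dieudonn\'e module containing $M$. For $\ga\in D$ and $y\in N_\la$ we have}
$$w(\ga_\la)=w_\la(\ga v_\la)=w((\ga^\dagger)_{1-\la}),\qquad w_\la(\ga y)\geq w(\ga_\la)+w_\la(y).$$
{\bf Proof.} Let $y=\sum c_iF^iv\neq0$ and $m=\min(\ord c_i-\nu(i))$. We have $\omega(c_iF^iv_\la)\geq m$, with equality exactly when $i$ attains the minimum and lies in $I_\la$. Take the smallest $i$ attaining the minimum, and take $\la$ such that $i$ lies in $I_\la$ and is not its left end point. The terms of value $m$ in $y_\la$ then belong to $d_\la$ consecutive indices, so they are orthogonal. Hence $\omega(y)=m$. \B(1)

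\vn Let $\omega^*$ be the valuation dual to $\omega$. The slope decomposition is orthogonal for $\omega^*$, and $\omega^*(Fy)=\omega^*(y)+\la$ on $N_\la$. By (1),
$$\omega^*(v)=\min_i\,\bigl(\ord\pr{b_i}v+\nu(|i|)\bigr)\geq0.$$
So $\omega^*(F^iv_\la)\geq\la i$, which gives $\omega^*\geq w$.

For a valuation $\alpha$ on $N$ with orthogonal basis $(e_j)$ put $\vol(\alpha)=\sum\alpha(e_j)-\ord\det(e_j)$, the determinant being taken relative to a basis of $M$. This does not depend on the orthogonal basis. Two such valuations have a common orthogonal basis, so it is enough to show $\vol(\omega^*)=\vol(w)$. By (1) and the self-duality of $M$,
$$\vol(\omega^*)=-\vol(\omega)=\sum_{-n<i\leq n}\nu(|i|)=2\int_0^n\nu .$$
On the other hand,
$$\vol(w)-\vol(\omega)=\sum_\la d_\la t_\la=\int_{-n}^n\bigl(\nu(s)-s\nu'(s)\bigr)ds=2\int_{-n}^n\nu-n^2=4\int_0^n\nu .$$
The two volumes agree. \B(2)

\vn On $N_\la$ consider $\Phi=p^{-\la h_\la}F^{h_\la}$ and an operator $\Pi=p^bF^a$ with $a\la+b=1/h_\la$. A Dieudonn\'e lattice is minimal if and only if it is the sum of its isoclinic parts and these are stable under $\Phi^{\pm1}$ and $\Pi$, see \cite{Yu2}, Section 3. The lattice $L_\la$ is spanned over $W$ by the elements $\Phi^i\Pi^jv_\la$ with $i\in\ZZ$ and $j\geq0$. This proves the statement about $L$.

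Further, $\fP_\la^j$ consists of the elements mapping $L_\la$ into $\Pi^jL_\la=\{w_\la\geq j/h_\la\}$, and this can be tested on $v_\la$. So $w(\ga_\la)=w_\la(\ga v_\la)$. The inequality follows by writing $y$ in the basis $F^iv_\la$. Thus $w(\ga_\la)$ is the operator valuation of $\ga_\la$, and by (2) it equals that of the adjoint. \B(3), (\ref{dual})

\no\label{est} We record some consequences. For $\ga\in D$ we define the {\it defects}
$$\delta_0(\ga)=-1-\omega(\ga v),\qquad\delta_1(\ga)=-1-\omega(\ga Fv).$$
Then $\fc=\{\ga\in D\mid\delta_0(\ga)<0\}$ and $\fs=\{\ga\in D^+\mid\delta_1(\ga)<0\}$. We have $\delta_0(\ga^\dagger)=\delta_0(\ga)$. For $\ga\in D^+$ we have $\omega(\ga Fv_\la)=\omega(\ga Vv_{1-\la})$. For all $y,y'\in N$:
\begin{align}
\ord\pr{F^iy}{y'}&\geq-\nu(i)+w(y)+w(y') &&(i\in\ZZ),\tag{a}\\
\ord\pr{\ga F^iy}{y'}&\geq-1-\delta_i(\ga)+w(y)+w(y') &&(i=0,1).\tag{b}
\end{align}
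Finally:

\vn(c) {\it If $y\in N_\la$ and $\omega(y)\in\ZZ$, there exists $y'\in L_{1-\la}$ with $\ord\pr y{y'}=\omega(y)$.}

\vn Indeed, by duality some $y'\in N_{1-\la}$ satisfies $\ord\pr y{y'}=\omega(y)+w(y')<\infty$. Then $w(y')\in\ZZ$, and we rescale $y'$.

\no\label{incl}{\bf Corollary.} {\it We have $\ZZ_p+\fc+\fs\subset\End(M)$.}\\
{\bf Proof.} We have to show that $\ga v$ pairs integrally with $M$. For $\ga\in\fc$ this follows from (b), since an element of $K$ of order $>-1$ is integral. For $\ga\in\fs$ we have $\pr{\ga v}v=0$, and (b) gives $\pr{\ga F^iv}v\in W$ for $i\geq1$. As $\ga$ is symmetric, it follows that $\pr{\ga v}{F^iv}$ and $\pr{\ga v}{V^iv}$ are integral. \B(\ref{incl})

\no\label{forms}{\bf Leading forms in slope $1/2$.} Put $G_\la=L_\la/\{w_\la>0\}$, a $k$-vector space of dimension $d_\la/h_\la$. Suppose $r>0$, and write $t=t_{1/2}$, $\fP=\fP_{1/2}$ and $\tau=p^{-1}F^2$. The module $L_{1/2}$ is superspecial, hence spanned by $\tau$-invariant vectors. On these $F=V$, and the pairing takes values in $W(\FF_{p^2})[1/p]$. Their image $P\subset G_{1/2}$ is an $\FF_{p^2}$-structure.

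Let $s\in\frac12\ZZ$ and $\ga\in\fP^{2s}$. We define a form on $G_{1/2}$ by
$$B_\ga(y,y')=\begin{cases}p^{t-s}\pr{\ga y}{y'}\bmod p&\text{if }t-s\in\ZZ\quad\text{(the bilinear case)},\\
p^{t-s-1/2}\pr{\ga Fy}{y'}\bmod p&\text{otherwise}\quad\text{(the sesquilinear case)}.\end{cases}$$
For a form $B$ on $P$ we put $B^*(y,y')=B(y',y)$ in the first case, and $B^*(y,y')=B(y',y)^p$ in the second.

\vn{\bf Lemma.} {\it The map $\ga\mapsto B_\ga$ identifies $\fP^{2s}/\fP^{2s+1}$ with the group of all $\FF_{p^2}$-valued bilinear, respectively sesquilinear, forms on $P$, and $B_{\ga^\dagger}=-B_\ga^*$. The following are equivalent:}
\begin{itemize}
\item[(i)] {\it $\ga$ is congruent modulo $\fP^{2s+1}$ to a symmetric element;}
\item[(ii)] {\it $B_\ga$ is alternating, respectively skew-hermitian;}
\item[(iii)] {\it $\ga\equiv\alpha+\alpha^\dagger\bmod\fP^{2s+1}$ for some $\alpha\in\fP^{2s}$.}
\end{itemize}
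{\bf Proof.} The map is injective by (c), and both groups have $p^{2r^2}$ elements. The formula for $B_{\ga^\dagger}$ holds because the pairing is alternating and $F=V$ on $\tau$-invariant vectors. This formula, together with $\pr{\ga y}y=0$ for symmetric $\ga$, gives (i)$\Rightarrow$(ii). An alternating form $B$ equals $C-C^*$, where $C$ is its upper triangular part. A skew-hermitian form $B$ equals $C-C^*$ for $C=aB$ with $a+a^p=1$. This gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) is clear. \B(\ref{forms})

\no\label{index}{\bf The index.} {\it The index of $\ZZ_p+\fc+\fs$ in $R$ is $p^e$, where}
$$e=\sum_\la d_\la^2\Bigl(t_\la-1+\frac1{h_\la}\Bigr)-\sum_{\la<1/2}\la d_\la^2-r(r-1)-\lfloor\nu(1)\rfloor .$$
Indeed, $t_\la\in\frac1{h_\la}\ZZ$, and $\fP_\la^j/\fP_\la^{j+1}$ has length $d_\la^2/h_\la$ over $\ZZ_p$. So the first sum is the length of $R/\fc$. In $\fs/(\fs\cap\fc)$ a pair of slopes $\la<1-\la$ contributes $\la d_\la^2$. Slope $1/2$ contributes the alternating forms on $P$, of length $r(r-1)$. Finally $\ZZ_p\cap(\fc+\fs)=\ZZ_p\cap\fs=p^{\lfloor\nu(1)\rfloor}\ZZ_p$.

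\section{Moving the generator}\label{move}

Self-dual lattices with $a=1$ are described in \cite{V1} and \cite{V2} by the conditions $\pr{F^iv}v\in W$ on a generator. We use these conditions over a base.

\no Let $S=\bigcup_jk[[x^{1/p^j}]]$. This is a perfect valuation ring with residue field $k$, and $W(S)$ is a $p$-adically complete local domain. Put $N_S=W(S)\otimes_WN$. The map $W(S)\to W$ gives a {\it specialization} $N_S\to N$. Embed $S$ in an algebraically closed field $k'$. Applying Section \ref{val} to $W(k')\otimes M$, we extend $\ord$, $w$ and $\omega$ to $W(S)[1/p]$ and $N_S$. An element of $W(S)[1/p]$ of order $>-1$ lies in $W(S)$.

\vn{\bf Definition.} {\it A} deformation {\it of $v$ is an element $u\in N_S$ which specializes to $v$ and satisfies}
$$w(u)\geq0,\qquad\pr{F^iu}u=\pr{F^iv}v\quad\text{for }0<i<n.$$

\no\label{survive}{\bf Proposition.} {\it Suppose that $X$ comes from a generic $(A,\theta)$. For every deformation $u$ and every $\ga\in\End(M)$ we have}
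$$\pr{\ga u}u\in W(S)\qquad\text{\it and}\qquad\pr{\ga Fu}u\in W(S).$$

\no\label{hensel}{\bf Lemma.} {\it Let $u_0\in N_S$ specialize to $v$, with $w(u_0)\geq0$.}\\
{\bf (1)} {\it The elements $F^iu_0$, $-n<i\leq n$, form a basis of $N_S$ over $W(S)[1/p]$. It is orthogonal for $\omega$, with values $-\nu(i)$.}\\
{\bf (2)} {\it Put $e_i=\pr{F^iu_0}{u_0}-\pr{F^iv}v$. Let $\ell\geq0$, and suppose that $\ord e_i+\nu(i)>\ell$ for $0<i<n$. Then there exists a deformation $u$ with $w(u-u_0)>\ell$.}\\
{\bf Proof.} We have $\omega(F^iu_0)\geq-\nu(i)$. So the linear map $F^iv\mapsto F^iu_0$ preserves each of the free $W(S)$-modules $\{\omega\geq c\}$. It specializes to the identity, and $W(S)$ is local. Hence it is an automorphism of each of them. \B(1)

\vn Let $\rho=\min(\ord e_i+\nu(i))>\ell$. By (1) there is a unique $\eps\in N_S$ with
$$\pr{F^iu_0}\eps=-e_i\quad(0<i<n),\qquad\pr{F^iu_0}\eps=0\quad(-n<i\leq0\text{ or }i=n).$$
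It specializes to $0$, and $w(\eps)=\rho$ by duality. For $0<i<n$ we have $\pr{F^i\eps}{u_0}=-\sigma^i\pr{V^iu_0}\eps=0$. Replacing $u_0$ by $u_0+\eps$ therefore replaces $e_i$ by $\pr{F^i\eps}\eps$. By (\ref{est})(a) this at least doubles $\rho$. As $\rho>0$, the process converges $p$-adically to a deformation. \B(2), (\ref{hensel})

\no{\bf Proof of (\ref{survive}).} We have $\pr{F^iu}u\in W(S)$ for all $i\geq0$: by definition if $i<n$, and by (\ref{est})(a) if $i\geq n$. Hence all pairings among the elements $F^iu$ and $V^ju$, with $i,j\geq0$, are integral. Let $M_u$ be the $W(S)$-module with basis $V^{n-1}u,\dots,u,\dots,F^nu$. Its Gram determinant specializes to a unit, so $M_u$ is self-dual. It follows that $M_u$ contains all $F^iu$ and $V^ju$. Thus $M_u$ is a self-dual Dieudonn\'e module over $W(S)$, and it specializes to $M$.

Over a perfect valuation ring, $p$-divisible groups are equivalent to finite free Dieudonn\'e modules, see \cite{Be}, \cite{La}. So $M_u$ defines a principally quasi-polarized $p$-divisible group over $S$, with a quasi-isogeny from $X_S$ which respects the polarizations and is an isomorphism on the closed fiber. Modifying $A_S$ by this quasi-isogeny, we obtain a principally polarized abelian scheme over $S$. It has constant Newton polygon $\xi$ and closed fiber $(A,\theta)$.

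The moduli point of its generic fiber lies in $\cW_\xi$ and specializes to that of $(A,\theta)$. As $(A,\theta)$ is generic, the two points coincide. Endomorphism rings of $p$-divisible groups do not change under extension of algebraically closed fields. Hence the order $E=\End(W(k')\otimes M_u)\subset D$ is isomorphic, as a $\ZZ_p$-algebra, to $\End(M)$.

The matrix of an element of $E$ on the basis of $M_u$ has entries in $W(S)[1/p]\cap W(k')=W(S)$. So $E$ preserves $M_u$, and by specialization $E\subset\End(M)$. These two orders have the same discriminant, hence they are equal. We conclude that $\End(M)$ preserves $M_u$, and the proposition follows. \B(\ref{survive})

\section{Leading terms and proof of the main theorem}\label{lead}

In this section $X$ comes from a generic $(A,\theta)$. If $n=1$, then $\fc=R$ and there is nothing to prove. So we assume $n\geq2$.

\no\label{step}{\bf Proposition.} {\it Let $0\leq\ell<1$.}\\
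{\bf (A)} {\it If $\ga\in\End(M)+D^+$ and $\delta_0(\ga)=\ell$, there exists $\ga'\in D^+$ with $\delta_0(\ga-\ga')<\ell$.}\\
{\bf (B)} {\it If $\ga\in\End(M)\cap D^+$ and $\delta_1(\ga)=\ell$, there exists $z\in\QQ_p$ with $\delta_1(\ga-z)<\ell$.}

\no{\bf Proof of (\ref{main}).} One inclusion is (\ref{incl}). Let $\ga\in\End(M)$. Multiplication by $p$ lowers both defects by $1$, and the defects of non-zero elements lie in a discrete subgroup of $\QQ$. As long as $\delta_0(\ga)\geq0$, we apply (A) to $p^{\lfloor\delta_0(\ga)\rfloor}\ga$, and so lower $\delta_0(\ga)$ by subtracting a symmetric element. After finitely many steps we find $\ga\in\fc+D^+$. Since $\fc\subset\End(M)$, we may now assume $\ga\in\End(M)\cap D^+$.

If $\delta_1(\ga)\geq0$, we obtain from (B) in the same way some $z\in\QQ_p$ with $\delta_1(\ga-z)<\delta_1(\ga)$. Then
$$\ord z-\nu(1)=\omega(zFv)=\omega(\ga Fv)\geq-\nu(1),$$
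because $\ga\in R$. So $z\in\ZZ_p$, and we can continue with $\ga-z$. This gives $\ga\in\ZZ_p+\fs$. \B(\ref{step})$\Rightarrow$(\ref{main})

\no\label{norm} We prove (\ref{step}) separately for $\ell>0$ and for $\ell=0$. In (A) we first subtract the symmetric element $\sum_{\la<1/2}(\ga_\la+\ga_\la^\dagger)$, which does not increase $\delta_0$. So {\it in} (A) {\it we assume $\ga_\la=0$ for $\la<1/2$.} Note that $\pr{\ga u}u\in W(S)$ for every deformation $u$, by (\ref{survive}), since symmetric elements contribute zero.

\no\label{pos}{\bf Proof of (\ref{step}) for $0<\ell<1$.}\\
{\bf (1)} {\it The deformations.} Call an integer $j$ with $0\leq j\leq n$ {\it relevant} if $m=\ell-\nu(j)$ is an integer. This implies $j<n$. For such $j$ we define $\eps\in N_S$ by
$$\pr{b_{-j}}\eps=p^m[x],\qquad\pr{b_j}\eps=p^m[x^{p^j}],\qquad\pr{b_i}\eps=0\quad(i\neq\pm j).$$
For $j=0$ the first two conditions coincide. Then $w(\eps)=\ell$, and $\eps$ specializes to $0$. For $0<i<n$ we have
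$$\pr{F^iv}\eps+\pr{F^i\eps}v=\pr{b_i}\eps-\sigma^i\pr{b_{-i}}\eps=0.$$
So for $u_0=v+\eps$ we get $e_i=\pr{F^i\eps}\eps$, and $\ord e_i+\nu(i)\geq2\ell>\ell$. By (\ref{hensel}) there is a deformation $u$ with $w(u-v-\eps)>\ell$.

Suppose $y=\sum c_ib_i\in N$ satisfies $\omega(y)\geq-1-\ell$. If $j=|i|$ is relevant, then $p^{m+1}c_i\in W$, and we write $\bar c_i\in k$ for its residue class. If $|i|$ is not relevant, then automatically $\omega(c_ib_i)>-1-\ell$. Hence $\omega(y)>-1-\ell$ if and only if all the $\bar c_i$ vanish.

\vn{\bf (2)} {\it Proof of} (A). Put $\beta=\ga-\ga^\dagger$ and $\beta v=\sum c_ib_i$. By (\ref{est})(b) we have, modulo $W(S)$,
$$0\equiv\pr{\ga u}u-\pr{\ga v}v\equiv\pr{\ga v}\eps+\pr{\ga\eps}v=\pr{\beta v}\eps .$$
Multiply by $p$ and reduce modulo $p$. For $j>0$ we obtain $\bar c_{-j}x+\bar c_jx^{p^j}=0$, and for $j=0$ we obtain $\bar c_0x=0$. So all $\bar c_i$ vanish, and $\delta_0(\beta)<\ell$.

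For $\la>1/2$ we have $\ga_\la=\beta_\la$, by (\ref{norm}). Hence the defect $\ell$ is attained only in slope $1/2$. There $w(\ga_{1/2})=t_{1/2}-1-\ell$, so we are in the sesquilinear case of (\ref{forms}). The equation $B_\beta=0$ says that $B_\ga$ is skew-hermitian, and (\ref{forms}) provides $\ga'$. \B(2)

\vn{\bf (3)} {\it Proof of} (B). Write $\ga Fv=\sum c_ib_i$ and $\ga Vv=\sum c'_ib_i$. On both elements $\omega$ takes the value $-1-\ell$. Modulo $W(S)$ we have
$$0\equiv\pr{\ga Fu}u-\pr{\ga Fv}v\equiv\pr{\ga Fv}\eps+\pr{\ga F\eps}v=\pr{\ga Fv}\eps-\sigma\pr{\ga Vv}\eps .$$
For $j=0$ this gives $\bar c_0x-(\bar c'_0)^px^p=0$. For $j>0$ it gives
$$\bar c_{-j}\,x+\bar c_j\,x^{p^j}-(\bar c'_{-j})^p\,x^p-(\bar c'_j)^p\,x^{p^{j+1}}=0 .$$
Two of these exponents coincide only when $j=1$. So all residues vanish, except possibly $\bar c_1=(\bar c'_{-1})^p$. As $\delta_1(\ga)=\ell$, the index $1$ is relevant and $\bar c_1\neq0$. With $c=c_1$ we find $\ord c=\nu(1)-1-\ell$ and
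$$\omega(\ga Fv-cFv)>-1-\ell,\qquad\omega(\ga Vv-\sigma^{-1}(c)Vv)>-1-\ell .$$
It remains to show that $\ord(\sigma^{-1}(c)-c)>\ord c$. For then some $z\in\QQ_p$ has $\ord(c-z)>\ord c$, and $\delta_1(\ga-z)<\ell$.

Let $\la\leq1/2$ be the slope with $[0,1]\subset I_\la$. We take the component in $N_\la$ of the first inequality and the component in $N_{1-\la}$ of the second. This gives
\begin{equation}
w(\ga v_\la-\sigma^{-1}(c)v_\la)>\ord c,\qquad w(\ga v_{1-\la}-cv_{1-\la})>\ord c.\tag{$*$}
\end{equation}
If $\la=1/2$ we subtract, and we are done. If $\la<1/2$, then $I_\la=[0,d_\la]$, and by duality
$$0=w(v_{1-\la})=\min_{0\leq i<d_\la}\bigl(\ord\pr{F^iv_\la}{v_{1-\la}}+\nu(i)\bigr).$$
For $0<i<d_\la$ we have
$$\pr{F^iv_\la}{v_{1-\la}}=\pr{F^iv}v-\sum_{\mu\neq\la}\pr{F^iv_\mu}{v_{1-\mu}},$$
and every term on the right has order $>-\nu(i)$. So the minimum is attained at $i=0$, that is, $\ord\pr{v_\la}{v_{1-\la}}=-t_\la$. Now insert $(*)$ in the equality $\pr{\ga v_\la}{v_{1-\la}}=\pr{v_\la}{\ga v_{1-\la}}$. We obtain $\ord(\sigma^{-1}(c)-c)>\ord c$. \B(3), (\ref{pos})

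\no\label{graded} We fix notation for the case $\ell=0$. Let $G=\bigoplus G_\la$, and let $\bar v\in G$ be the class of $v$. We write $G=G_-\oplus G_0\oplus G_+$ and $y=(y_-,y_0,y_+)$, according as $\la<1/2$, $\la=1/2$ or $\la>1/2$. Put
$$J=\{i\in\ZZ\mid0<i<n,\ \nu(i)\in\ZZ\},\qquad J_0=\{i\in J\mid i<r\},\qquad J_1=J\setminus J_0.$$
Thus $J_0$ consists of the $i$ with $0<i<r$ and $i\equiv r\bmod2$. We have $1\in J_1$ if and only if $r=1$.

For $i\in J$ we define a form on $G$ by
$$f_i(y,y')=p^{\nu(i)}\pr{F^iy}{y'}\bmod p.$$
It is $\sigma^i$-linear in $y$ and linear in $y'$, and $f_i(\bar v,\bar v)=0$. Only the pairs $(y_\la,y'_{1-\la})$ with $i\in I_\la$ contribute. Hence
$$f_i(y,y)=\begin{cases}f_i(y_0,y_0)&\text{if }i<r,\\ f_i(y_0,y_0)+f_i(y_-,y_+)&\text{if }i=r,\\ f_i(y_-,y_+)&\text{if }i>r.\end{cases}$$
For $i\leq r$ the form $f_i$ is non-degenerate on $G_0$, by (\ref{est})(c).

An {\it arc} is an element $y\in G\otimes_kk[[x]]$ with $y\equiv\bar v\bmod x$ and $f_i(y,y)=0$ for all $i\in J$. {\it Every arc is the class of a deformation modulo $\{w>0\}$.} Indeed, lift a basis of $G$ to $L$, and lift the coordinates of $y-\bar v$ to their Teichm\"uller representatives. Adding $v$, we obtain an element $u_0$ to which (\ref{hensel})(2) applies with $\ell=0$.

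\no\label{arcs}{\bf Lemma.}\\
{\bf (1)} {\it For every $e\in G_-$ there is an arc with
$$y_-=\bar v_-+xe,\qquad y_0\equiv\bar v_0\bmod x^p,\qquad y_+\equiv\bar v_+\bmod x^{p^2},$$
and with $y_0=\bar v_0$ if $r\neq1$.}\\
{\bf (2)} {\it Let $r>0$. If a polynomial on $G_0$ vanishes at $y_0$ for every arc $y$, then it lies in the ideal generated by the polynomials $f_i(y_0,y_0)$, $i\in J_0$.}\\
{\bf Proof.} We first show that {\it the linear forms $f_i(\bar v_-,\cdot)$ on $G_+$, for $i\in J_1$, are linearly independent.} Consider a non-trivial combination with coefficients $a_j\in k$, and let $i$ be the largest index with $a_i\neq0$. As $r\leq i<n$, there is $\la<1/2$ such that $i$ lies in $I_\la$ and is not its right end point. By orthogonality, $\omega$ takes the value $0$ on $\sum_{j\in J_1\cap I_\la}[a_j]p^{\nu(j)}F^jv_\la$. By (\ref{est})(c) the combination is non-zero on $G_{1-\la}$.

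Now put $y_-=\bar v_-+xe$ and $y_0=\bar v_0$. The equations with $i\in J_0$ hold. Those with $i\in J_1$ and $i\geq2$ are affine-linear in $y_+$, and modulo $x^{p^2}$ their coefficients do not depend on $x$. By the independence just proved they have a solution $y_+\equiv\bar v_+\bmod x^{p^2}$. If $r\neq1$ we are done.

If $r=1$, the equation $f_1(y_0,y_0)=-f_1(y_-,y_+)$ remains, and it is the only one involving $y_0$. Here $G_0$ is a line, $\bar v_0\neq0$, and the left side is a non-zero multiple of $y_0^{p+1}$. The equation holds modulo $x^p$ for $y_0=\bar v_0$, so Hensel's lemma gives the required $y_0$. \B(1)

\vn Let $Z\subset G_0$ be the subscheme defined by the $q=\lfloor(r-1)/2\rfloor$ homogeneous equations indexed by $J_0$; compare \cite{LO}. The differential of $f_i(y,y)$ at $y$ is $f_i(y,\cdot)$, and $f_{i+2}(y,\cdot)=f_i(\tau y,\cdot)$ on $G_0$ when $i,i+2\in J_0$. So the Jacobian matrix has rank $<q$ exactly where $y,\tau y,\dots,\tau^{q-1}y$ are dependent. Such $y$ lie in a finite union of $\FF_{p^2}$-rational subspaces of dimension $\leq q-1$. Every component of $Z$ has dimension $\geq r-q\geq q+1$. Hence $Z$ is a complete intersection which is regular in codimension one, and so it is normal. Being a cone, it is connected. Therefore $Z$ is integral.

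The vectors $\tau^j\bar v_0$, $0\leq j<r$, form a basis of $G_0$, so $Z$ is smooth at $\bar v_0$. Every $k[[x]]$-point of $Z$ centered at $\bar v_0$ extends to an arc: keep $y_-=\bar v_-$, and solve the affine-linear equations indexed by $J_1$ for $y_+$. A polynomial as in (2) therefore vanishes on a neighborhood of $\bar v_0$ in $Z$, hence on $Z$. \B(2), (\ref{arcs})

\no\label{zero}{\bf Proof of (\ref{step}) for $\ell=0$.}\\
{\bf (1)} {\it Proof of} (A). Consider the bilinear form $\varphi(y,y')=p\pr{\ga y}{y'}\bmod p$ on $G$. By (\ref{norm}) and (\ref{graded}), every arc satisfies
$$0=\varphi(y,y)=\varphi(y_+,y_-)+\varphi(y_0,y_0).$$
For the arc of (\ref{arcs})(1), the coefficient of $x$ is $\varphi(\bar v_+,e)$. This vanishes for all $e\in G_-$. By (\ref{est})(c) we get $\omega(\ga v_\la)>-1$ for all $\la>1/2$.

Hence $r>0$ and $\varphi(y,y)=\varphi(y_0,y_0)$. By (\ref{arcs})(2) this quadratic form lies in an ideal generated by forms of degrees $p^i+1\geq3$, so it is zero. On $G_0$ the form $\varphi$ is the form $B_\ga$ of (\ref{forms}), with $s=t_{1/2}-1$. We have shown that it is alternating, and (\ref{forms}) provides $\ga'$. \B(1)

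\vn{\bf (2)} {\it Proof of} (B). If $r=1$, then $\ga_{1/2}$ is a symmetric operator on a symplectic plane, so it is a scalar $z\in\ZZ_p$. We have $\ord z\geq t_{1/2}-3/2=\nu(1)-1$, that is, $\delta_1(z)\leq0$. Replacing $\ga$ by $\ga-z$, we assume that $\ga_{1/2}=0$ if $r=1$.

Consider the form $\varphi(y,y')=p\pr{\ga Fy}{y'}\bmod p$ on $G$, which is $\sigma$-linear in $y$. For $\la>1/2$ we have
$$\omega(\ga Fv_\la)=\omega(\ga Fv_{1-\la})+2\la-1>-1.$$
So, by (\ref{survive}), every arc satisfies
$$0=\varphi(y,y)=\varphi(y_-,y_+)+\varphi(y_0,y_0).$$
Along the arc of (\ref{arcs})(1) the last term is constant. The coefficient of $x^p$ is
$$\varphi(e,\bar v_+)=-\sigma\bigl(p\pr{\ga Vv}e\bigr)\bmod p .$$
This vanishes for all $e\in G_-$. By (\ref{est})(c) we get $\omega(\ga Fv_\la)=\omega(\ga Vv_{1-\la})>-1$ for all $\la<1/2$.

Only slope $1/2$ is left. By (\ref{arcs})(2), the form $\varphi(y_0,y_0)$ of degree $p+1$ is either zero, or else $1\in J_0$ and it equals $c\,f_1(y_0,y_0)$ with $c\in k^\times$. A sesquilinear form on $G_0$ is determined by its values on the diagonal, because the monomials $y_a^py_b$ are distinct. In the first case $\varphi=0$, and $\delta_1(\ga)<0$. In the second case $\varphi=cf_1$ on $G_0$. Both $\varphi$ and $f_1$ are skew-hermitian on $P$, by (\ref{forms}), and so $c\in\FF_p$. Take $z=[c]\,p^{\nu(1)-1}$. Then $\omega((\ga-z)Fv_{1/2})>-1$. For $\la\neq1/2$ we have $1\notin I_\la$, since $r>1$, and therefore $\omega(zFv_\la)>-1$. Hence $\delta_1(\ga-z)<0$. \B(2), (\ref{step})

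\section{The supersingular case}

In this section we prove (\ref{ss}). Here $n=r=g$ and $t_{1/2}=g/2$, so $\fc=\fP^{g-1}$ and $\fs=\fP^{g-2}\cap D^+$. For supersingular $A$ we have $\End(A)\otimes\ZZ_p=\End(X)$, and $\End(A)$ is maximal at all other primes. So (\ref{ss})(1) follows from (\ref{main}) and (\ref{index}).

\no\label{known} We use two known facts; see \cite{Yu1} and \cite{KYY} for both, and \cite{HI}, \cite{Ek} for the origin of the second.

\vn{\it Let $(A,\theta)$ be a principally polarized supersingular abelian variety, and let $\cG$ be the unitary group of $(\End(A),\dagger)$. Then $\Lambda(A,\theta)$ is in bijection with $\cG(\QQ)\backslash\cG({\mathbb A}_f)/\cG(\widehat\ZZ)$, and automorphism groups correspond to stabilizers.} The mass of such a double coset space is inversely proportional to the volume of the compact open subgroup.

\vn{\it For a polarized superspecial abelian variety $(A_0,\theta_0)$ of dimension $g$, the mass of the corresponding double coset space is}
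\begin{align*}
&v_g\prod_{i=1}^g\bigl(p^i+(-1)^i\bigr)&&\text{\it if $\theta_0$ is principal,}\\
&v_g\prod_{i=1}^{g/2}\bigl(p^{4i-2}-1\bigr)&&\text{\it if $g$ is even and $\ker\theta_0$ is the Frobenius kernel.}
\end{align*}

Let $A\to A_0$ be the isogeny given by $M\subset L$. By (\ref{dual}) the dual lattice of $L$ is $F^{g-1}L$. So $p^{\lfloor g/2\rfloor}\theta$ induces a polarization $\theta_0$ on $A_0$, of the first kind for odd $g$ and of the second kind for even $g$. We write $m_0$ for its mass, and we put
$$U=\{\ga\in R\mid\ga^\dagger\ga=1\},\qquad U_m=U\cap(1+\fP^m).$$
Then $\Mass(A,\theta)=m_0\cdot[U:\Aut(X,\theta)]$.

\no\label{count}{\bf Lemma.}\\
{\bf (1)} {\it For $m\geq1$ we have $U/U_m=\{\ga\in R/\fP^m\mid\ga^\dagger\ga=1\}$.}\\
{\bf (2)} {\it We have $m_0\cdot[U:U_{g-1}]=v_g\,p^{g^3-g^2-g}\prod_{i=1}^g(p^{2i}-1)$.}\\
{\bf (3)} {\it The group $\Aut(X,\theta)/U_{g-1}$ has order $\kappa$ and is killed by $2$. For $p>2$ it is $\{\pm1\}$.}\\
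{\bf Proof.} Suppose $\ga^\dagger\ga-1\in\fP^m$. This element is symmetric, so by (\ref{forms}) it is congruent to $\alpha+\alpha^\dagger$ modulo $\fP^{m+1}$, with $\alpha\in\fP^m$. Then $\ga(1-\alpha)$ is unitary modulo $\fP^{m+1}$. Repeat this and pass to the limit. \B(1)

\vn By (1), the group $U/U_1$ is the isometry group of the form $B_1$ on $P$. This form is skew-hermitian for odd $g$ and alternating for even $g$. The order of the group is
$$p^{g(g-1)/2}\prod_{i=1}^g\bigl(p^i-(-1)^i\bigr),\qquad\text{respectively}\qquad p^{g^2/2}\prod_{i=1}^{g/2}(p^{4i}-1).$$
For $m\geq1$, the group $U_m/U_{m+1}$ consists of the $\alpha\in\fP^m/\fP^{m+1}$ with $\alpha+\alpha^\dagger=0$. If $m\equiv g\bmod2$ these are the symmetric bilinear forms on $P$, and there are $p^{g^2+g}$ of them. Otherwise they are the hermitian forms, and there are $p^{g^2}$. Hence
$$[U_1:U_{g-1}]=p^{\,g^2(g-2)+g\lfloor(g-1)/2\rfloor}.$$
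Multiplying, we obtain (2) for both parities of $g$. \B(2)

\vn Let $C=\End(X)/\fP^{g-1}$. By (\ref{main}) the involution acts trivially on $C$. So (1) gives
$$\Aut(X,\theta)/U_{g-1}=\{\ga\in C\mid\ga^2=1\}.$$
For $g=2$ every alternating form on $P$ is a multiple of $B_1$. Hence $C=\FF_{p^2}$, and the result follows.

Let $g\geq3$. Then $C=\ZZ/p^{\lfloor g/2\rfloor}+\mathfrak m$, where $\mathfrak m$ is the image of $\fs$. We have $\mathfrak m^2=0$, $p\mathfrak m=0$ and $\#\mathfrak m=p^{g(g-1)}$. The intersection of the two summands has order $1$ for odd $g$ and order $p$ for even $g$. In particular $C$ is a commutative local ring, so for $p>2$ the only solutions are $\pm1$. For $p=2$ we have $(z+\alpha)^2=z^2$ for $\alpha\in\mathfrak m$. The number of square roots of $1$ in $\ZZ/2^j$ is $1$ for $j=1$, it is $2$ for $j=2$, and it is $4$ for $j\geq3$. This gives the values listed in (\ref{kappa}). \B(3), (\ref{count})

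\no\label{end}{\bf End of the proof of (\ref{ss}).} Part (2) and the mass formula follow from (\ref{count}).

To count the points of the leaf, let $\ga\in\Aut(X,\theta)$ have finite order. The eigenvalues of an element of $\fP^m$ have valuation $\geq m/2$, and a root of unity $\zeta\neq1$ satisfies $\ord(\zeta-1)\leq1/(p-1)$. So $U_{g-1}$ is torsion-free if $(g-1)(p-1)>2$. If moreover $p>2$, we get $\ga=\pm1$. If $p=2$ and $g\geq5$, we get $\ga^2=1$. In that case $\ga\in\ZZ_2+\fP^3$, so $1$ and $-1$ cannot both be eigenvalues, and again $\ga=\pm1$.

In all these cases every member of the leaf has exactly two automorphisms, and $\#\Lambda(A,\theta)=2\Mass(A,\theta)$. There remains $(g,p)=(2,3)$. Here the mass is $1/2$, and $\Aut(A,\theta)=\{\pm1\}$ by \cite{Ib}, \cite{KP}. So the leaf has one element. This proves (3).

Let $(A',\theta')$ be any principally polarized supersingular abelian variety of dimension $g$. It is a specialization of a generic one, say $(A,\theta)$. This gives an inclusion $\End(A)\subset\End(A')$ of orders of the same rank, compatible with the involutions. The compact open group in (\ref{known}) can therefore only grow, and neither the mass nor the number of double cosets can increase. The choice of the generic point plays no role: $\cG_\QQ$ is the same for all of them, and by (\ref{main}) and (\ref{known}) the group $\cG(\widehat\ZZ)$ is the same up to conjugation in $\cG({\mathbb A}_f)$. This proves (4). \B(\ref{ss})

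\section{Further comments}

\no\label{open}{\bf Remark.} {\it The equality $\End(X)=\ZZ_p+\fc+\fs$ holds at every geometric point of a dense open subset of $\cW_\xi$.} In particular it holds for a dense set of points over $\overline\FF_p$.

Indeed, let $(A,\theta)$ be generic. Write $A[p^\infty]=H/Y$, with $H$ defined over $\FF_p$ and $Y\subset H[p^m]$. Choose $j$ such that a $p$-divisible group of height $2g$ over an algebraically closed field is determined by its $p^j$-kernel, see \cite{O2}, \cite{LNV}. Spread out $(A,\theta)$, $Y$ and the isomorphism $A[p^j]\cong(H/Y)[p^j]$ over an integral variety $T$ dominating our component of $\cW_\xi$.

At a geometric point $s$ of $T$, the ring $\End(H/Y_s)$ lies between $p^m\End(H_k)$ and $p^{-m}\End(H_k)$. There are finitely many residue classes to consider, and each belongs to this ring on a closed subset of $T$. After shrinking $T$ the ring is constant and the $a$-number is $1$. Then $\End(X_s)$ has the same index in a maximal order as $\End(X)$, namely the index (\ref{index}). So the inclusion (\ref{incl}) is an equality at $s$.

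\no{\bf Remark.} The argument in (\ref{end}) contains a short proof of the main theorem of \cite{V2}, apart from the known case $(g,p)=(2,3)$. The same eigenvalue argument restricts abelian subvarieties. Let $A$ be generic supersingular, let $0\neq A'\subsetneq A$ be an abelian subvariety, and let $e\in\End(A)\otimes\QQ$ be the orthogonal projection onto $A'$. If $m$ is an integer with $me\in\End(A)$, then $me\in\ZZ_p+\fP^{g-2}$ has eigenvalues $0$ and $m$. Hence $p^{\lfloor(g-1)/2\rfloor}$ divides $m$.

\no Here are two examples of (\ref{main}) which are not supersingular.
\begin{itemize}
\item Let $g=3$, with slopes $1/3$ and $2/3$. Then $t_\la=1$. The ring $\End(X)$ consists of the pairs $(\alpha,\beta)\in R_{1/3}\times R_{2/3}$ with $\beta\equiv\alpha^\dagger\bmod\fP_{2/3}$. Its index is $p^3$.
\item Let $g=5$, with slopes $2/5$ and $3/5$. Then $t_\la=2$. The ring $\End(X)$ consists of the pairs $(\alpha,\beta)$ with $\alpha\in\ZZ_p+\fP_{2/5}^4$ and $\beta\equiv\alpha^\dagger\bmod\fP_{3/5}^6$. Its index is $p^{49}$.
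\end{itemize}

\no We have only treated generic points. For $g\leq3$ the masses on all of the supersingular locus are known, see \cite{YY}, \cite{Ib}, \cite{KYY}. For larger $g$ we do not describe the loci on which the ring is larger than $\ZZ_p+\fc+\fs$.

\begin{thebibliography}{99}
\bibitem{Be} P. Berthelot, {\it Th\'eorie de Dieudonn\'e sur un anneau de valuation parfait.} Ann. Sci. \'Ecole Norm. Sup. {\bf 13} (1980), 225--268.
\bibitem{Dr} D. Dragutinovi\'c, {\it Oort's conjecture and automorphisms of supersingular curves of genus four.} arXiv:2405.01282.
\bibitem{EMO} S. Edixhoven, B. Moonen and F. Oort, {\it Open problems in algebraic geometry.} Bull. Sci. Math. {\bf 125} (2001), 1--22.
\bibitem{Ek} T. Ekedahl, {\it On supersingular curves and abelian varieties.} Math. Scand. {\bf 60} (1987), 151--178.
\bibitem{HI} K. Hashimoto and T. Ibukiyama, {\it On class numbers of positive definite binary quaternion hermitian forms.} J. Fac. Sci. Univ. Tokyo {\bf 27} (1980), 549--601.
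\bibitem{Ib} T. Ibukiyama, {\it Principal polarizations of supersingular abelian surfaces.} J. Math. Soc. Japan {\bf 72} (2020), 1161--1180.
\bibitem{dJO} A. J. de Jong and F. Oort, {\it Purity of the stratification by Newton polygons.} J. Amer. Math. Soc. {\bf 13} (2000), 209--241.
\bibitem{KP} V. Karemaker and R. Pries, {\it Fully maximal and fully minimal abelian varieties.} J. Pure Appl. Algebra {\bf 223} (2019), 3031--3056.
\bibitem{KYY} V. Karemaker, F. Yobuko and C.-F. Yu, {\it Mass formula and Oort's conjecture for supersingular abelian threefolds.} Adv. Math. {\bf 386} (2021); arXiv:2002.10960.
\bibitem{KY1} V. Karemaker and C.-F. Yu, {\it Supersingular Ekedahl--Oort strata and Oort's conjecture.} arXiv:2406.19748.
\bibitem{KY2} V. Karemaker and C.-F. Yu, {\it Oort's conjecture on supersingular abelian varieties in odd characteristic.} arXiv:2608.16405.
\bibitem{La} E. Lau, {\it Smoothness of the truncated display functor.} J. Amer. Math. Soc. {\bf 26} (2013), 129--165.
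\bibitem{LNV} E. Lau, M.-H. Nicole and A. Vasiu, {\it Stratifications of Newton polygon strata and Traverso's conjectures for $p$-divisible groups.} Ann. of Math. {\bf 178} (2013), 789--834.
\bibitem{LO} K.-Z. Li and F. Oort, {\it Moduli of supersingular abelian varieties.} Lecture Notes in Math. 1680, Springer, 1998.
\bibitem{Ma} Yu. I. Manin, {\it The theory of commutative formal groups over fields of finite characteristic.} Russian Math. Surveys {\bf 18} (1963), no. 6, 1--83.
\bibitem{O1} F. Oort, {\it Newton polygon strata in the moduli space of abelian varieties.} In: Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001, 417--440.
\bibitem{O2} F. Oort, {\it Foliations in moduli spaces of abelian varieties.} J. Amer. Math. Soc. {\bf 17} (2004), 267--296.
\bibitem{O3} F. Oort, {\it Minimal $p$-divisible groups.} Ann. of Math. {\bf 161} (2005), 1021--1036.
\bibitem{PSV} P. Philippe, F. Schnelle and E. Viehmann, {\it Oort's conjecture for split unitary Shimura varieties.} arXiv:2609.04072.
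\bibitem{ST1} R. Shimada and T. Takamatsu, {\it Some generalizations of Oort's conjecture.} arXiv:2609.03188.
\bibitem{ST2} R. Shimada and T. Takamatsu, {\it Beyond Oort's conjecture I: Dimension of moduli of abelian varieties with extra automorphisms.} arXiv:2612.24293.
\bibitem{V1} E. Viehmann, {\it The global structure of moduli spaces of polarized $p$-divisible groups.} Doc. Math. {\bf 13} (2008), 825--852.
\bibitem{V2} E. Viehmann, {\it Oort's conjecture on automorphisms of generic supersingular abelian varieties.} arXiv:2603.06033.
\bibitem{Yu1} C.-F. Yu, {\it The supersingular loci and mass formulas on Siegel modular varieties.} Doc. Math. {\bf 11} (2006), 449--468.
\bibitem{Yu2} C.-F. Yu, {\it On finiteness of endomorphism rings of abelian varieties.} Math. Res. Lett. {\bf 17} (2010), 357--370.
\bibitem{YY} C.-F. Yu and J.-D. Yu, {\it Mass formula for supersingular abelian surfaces.} J. Algebra {\bf 322} (2009), 3733--3743.
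\end{thebibliography}

\end{document}
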